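\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Counting posets by dimension and interval dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
  This paper counts posets of dimension at most $d$ and posets of
  interval dimension at most $d$, for every $d$. The former are
  intersections of $d$ linear orders, and the latter are intersections
  of $d$ posets that are $(2+2)$-free.

  We show that, on $n$ labeled elements, their numbers are within a
  factor $2^{O(dn)}$ of $(n/d)^{dn}$ and $(n/d)^{2dn}$, respectively.
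  This holds uniformly for $1\le d\le n$.

  For fixed $d$ we show that their numbers are $n!^{d}(c+o(1))^n$ and
  $n!^{2d}(c'+o(1))^n$, and that the same constants govern the
  unlabeled posets. Each constant is expressed as a limit of finite
  entropy maximizations, with an explicit rate of convergence. Finally,
  we obtain the corresponding results for graphs of boxicity at most $d$.
\end{abstract}

\section{Introduction}

We count the posets that can be assembled from $d$ composition matrices,
or from $d$ linear orders.

\begin{example}\label{ex:first}
  A composition matrix~\cite{cdk} is an upper triangular matrix of sets
  that partition a ground set, with a non-empty set in every row and
  column. It determines a $(2+2)$-free poset, in which $x<y$ when
  $\col(x)<\row(y)$; see~\cite{djk}. The posets of
  $$
  \begin{bmatrix}
    \{1\} & \{3\} & \emptyset\\
    \emptyset & \emptyset & \{2\}\\
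    \emptyset & \emptyset & \{4\}
  \end{bmatrix}
  \quad\text{and}\quad
  \begin{bmatrix}
    \{3\} & \{1\} & \emptyset\\
    \emptyset & \emptyset & \{4\}\\
    \emptyset & \emptyset & \{2\}
  \end{bmatrix}
  $$
  have only the relations $1<2$ and $3<4$ in common, so their
  intersection is $2+2$. Listing row $1$, column $1$, row $2$, column
  $2$, and so on, turns the matrices into the words
  $$
  1^-3^-1^+2^-3^+4^-2^+4^+
  \quad\text{and}\quad
  3^-1^-3^+4^-1^+2^-4^+2^+.
  $$
\end{example}

\begin{definition}\label{def:rep}
  Let $d\ge1$, $t\in\{1,2\}$ and $k=td$. Give each element $x$ of a
  finite set $X$ the \emph{marks} $x^-$ and $x^+$, which are identified
  if $t=1$. A \emph{representation} on $X$ is a tuple
  $w=(w_1,\dots,w_d)$ of words, called \emph{lines}, such that
  \begin{enumerate}
  \item[(i)] each line contains each mark exactly once;
  \item[(ii)] if $t=2$, then $x^-$ precedes $x^+$ on each line.
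  \end{enumerate}
  In the poset $P(w)$ we have $x<y$ when $x\ne y$ and $x^+$ precedes
  $y^-$ on every line. Let $p(n)=p_{d,t}(n)$ be the number of posets
  $P(w)$ on $[1,n]=\{1,\dots,n\}$, and let $u(n)=u_{d,t}(n)$ be their
  number up to isomorphism.
\end{definition}

Thus $p_{d,1}$ counts posets of \emph{dimension} at most $d$, and
$p_{d,2}$ counts posets of \emph{interval dimension} at most $d$;
see~\cite{t}. For instance, $p_{1,1}(n)=n!$, while $p_{1,2}$ is the
sequence $1,3,19,207,\dots$ of labeled $(2+2)$-free posets. Adding a
new largest element shows that $p$ and $u$ are non-decreasing.

In Sections~\ref{sec:deg} and~\ref{sec:probe} we prove that
$$
\Bigl(\frac{n}{160\,d}\Bigr)^{kn}\le p(n)\le
\Bigl(\frac{17\,n}{d}\Bigr)^{kn}
\qquad\text{for all }1\le d\le n.
$$
The upper bound comes from encoding a poset by degree vectors. The lower
bound comes from adding elements that measure the positions of the others.

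In Section~\ref{sec:tile} we put representations into a normal form that
can be counted by local rules.

Finally, in Section~\ref{sec:number} we show that for fixed $d$ and $t$
there is a constant $c_{d,t}>0$ with
$$
p(n)=n!^{k}\,(c_{d,t}+o(1))^n
\quad\text{and}\quad
u(n)=n!^{k-1}\,(c_{d,t}+o(1))^n,
$$
and we give a variational formula for it. We also treat graphs of
bounded boxicity.

Two non-trivial cases were known. The $(2+2)$-free posets were enumerated
by Bousquet-M\'elou et al.~\cite{bcdk} and, with labels, by Claesson,
Dukes and Kubitzke~\cite{cdk}. The asymptotics of Zagier~\cite{z} and of
Brightwell and Keller~\cite{bk} give $c_{1,2}=6/\pi^2$. The asymptotics
of El-Zahar and Sauer~\cite{es} and of Winkler~\cite{w} give $c_{2,1}=1$.
In both cases a typical poset has an essentially unique encoding, by a
composition matrix or by two linear orders. For general fixed $d$, the
leading term $kn\log n$ of $\log p(n)$ follows from the methods of Alon
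and Scheinerman~\cite{as} and Sauermann~\cite{s}. We know of no earlier
determination of the linear term in any further case, and of no earlier
estimate that is sharp uniformly in $d$. We note, however, that we obtain
neither a closed form for the new constants nor the subexponential factors.

\section{Representations and degree vectors}\label{sec:deg}

Let $T$ be a set of ordered pairs of distinct elements of $[1,n]$. Its
\emph{degree vector} assigns to each mark $\mu$ the integer
$$
\deg_T(\mu)=|\{(x,y)\in T: y^-=\mu\}|-|\{(x,y)\in T: x^+=\mu\}|.
$$
Given a representation $w$, let $R_0$ be the set of all such pairs, and let
$$
R_i=\{(x,y)\in R_{i-1}: x^+\text{ precedes }y^-\text{ in }w_i\}.
$$
Then $R_d$ is the order relation of $P(w)$. For example, take $t=1$ and
$w=(1234,\,3412)$. The degree vectors of $R_0\setminus R_1$ and
$R_1\setminus R_2$ are $(3,1,-1,-3)$ and $(-2,-2,2,2)$.

The next lemma is a version of the standard fact that an acyclic
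orientation of a graph is determined by its outdegrees.

\begin{lemma}\label{lem:deg}
  No other subset of $R_{i-1}$ has the same degree vector as $R_i$.
\end{lemma}

\begin{proof}
  Let $f(\mu)$ be the position of $\mu$ in $w_i$. For
  $T\subseteq R_{i-1}$ we have
  $$
  \sum_{(x,y)\in T}\bigl(f(y^-)-f(x^+)\bigr)=\sum_\mu f(\mu)\deg_T(\mu).
  $$
  No term on the left is zero, and the pairs with a positive term are
  those in $R_i$. So $T=R_i$ is the only subset that maximizes the left
  side. The right side depends only on the degree vector of $T$.
\end{proof}

\begin{proposition}\label{prop:upper}
  If $1\le d\le n$, then $p(n)\le(17n/d)^{kn}$.
\end{proposition}

\begin{proof}
  Record the degree vectors of $R_{i-1}\setminus R_i$ for $i\in[1,d]$.
  By Lemma~\ref{lem:deg} they determine $R_1,\dots,R_d$ in turn, and
  hence the poset. The record consists of $kn$ integers. The sets
  $R_{i-1}\setminus R_i$ are disjoint, so the absolute values of these
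  integers sum to at most $2n^2$. The number of records is thus at most
  $$
  2^{kn}\binom{2n^2+kn}{kn}
  \le\Bigl(2e\Bigl(\frac{2n}{k}+1\Bigr)\Bigr)^{kn}
  \le\Bigl(\frac{6en}{d}\Bigr)^{kn},
  $$
  and $6e<17$.
\end{proof}

\section{Ruled posets and probes}\label{sec:probe}

Let $B=(B_1,\dots,B_d)$, where each $B_i$ maps the marks to $[1,g]$. We
call $(P,B)$ a \emph{ruled poset} with $g$ blocks if $P=P(w)$ for some
representation $w$ in which $B_i$ is weakly increasing along $w_i$, for
each $i$. Blocks may be empty. Let $r(n,g)$ be the number of ruled posets
on $[1,n]$ with $g$ blocks; it is non-decreasing in $g$.

A ruled poset carries more information than a poset. We shall store the
extra information in additional elements, which we call \emph{probes}.
Measuring positions with auxiliary elements is a familiar way to obtain
lower bounds; see~\cite{as,gp,mm,s}. Here the probes are themselves
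measured by further probes, so that they contribute their full share to
the count.

Take a ruled poset $(P,B)$ on $[1,n]$ with $g$ blocks, a representation
$w$ as above, and an integer $a\ge1$. Write $w_i=W_{i1}\cdots W_{ig}$,
where $W_{ij}$ consists of the marks $\mu$ with $B_i(\mu)=j$. Fix a
partition of $[n+1,n+2dg]$ into sets $U_1,V_1,\dots,U_d,V_d$ of size $g$.
Choose orderings $u_{i1},\dots,u_{ig}$ of $U_i$ and $v_{i1},\dots,v_{ig}$
of $V_i$, and replace $w_i$ by
\begin{equation}\label{eq:anchor}
  v_{i1}^+\,W_{i1}\,u_{i1}^-\;\;v_{i2}^+\,W_{i2}\,u_{i2}^-\;\cdots\;
  v_{ig}^+\,W_{ig}\,u_{ig}^-.
\end{equation}
Give every mark in \eqref{eq:anchor} the new block number $3a$.

Each probe has now been placed once, and has $k-1$ \emph{free} marks left
to place on the $d$ lines. For each free mark choose a block number as
follows, treating it as a minus mark if $t=1$:
$$
\begin{array}{c|cc}
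  & \text{minus mark} & \text{plus mark}\\ \hline
  \text{probe in some }V_i & [1,a] & [a+1,2a]\\
  \text{probe in some }U_i & [3a+1,4a] & [4a+1,5a]
\end{array}
$$
Put the free marks before or after \eqref{eq:anchor}, in order of their
block numbers, breaking ties by a fixed rule. Condition~(ii) of
Definition~\ref{def:rep} holds. We have therefore built a ruled poset
$(P',B')$ on $[1,n+2dg]$ with $5a$ blocks.

\begin{lemma}\label{lem:probe}
  For $n\ge0$ and $a,g\ge1$ we have $p(n+2dg)\ge r(n,g)$ and
  $$
  r(n+2dg,\,5a)\ge r(n,g)\;g!^{2d}\,a^{2dg(k-1)}.
  $$
\end{lemma}

\begin{proof}
  The restriction of $P'$ to $[1,n]$ is $P$. On every line other than
  line $i$, the marks of $V_i$ come before those of $[1,n]$, and the
  marks of $U_i$ come after them. Hence, for $x\in[1,n]$,
  \begin{equation}\label{eq:read}
    \begin{aligned}
      v_{ij}<u_{i\ell}&\iff j\le \ell,\\
      x<u_{ij}&\iff B_i(x^+)\le j,\\
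      v_{ij}<x&\iff B_i(x^-)\ge j.
    \end{aligned}
  \end{equation}
  By the first equivalence, $P'$ determines the orderings of $U_i$ and
  $V_i$. By the other two it then determines $B$. This proves the first
  inequality. The second follows because $B'$ also records the block
  numbers chosen for the $2dg(k-1)$ free marks.
\end{proof}

\subsection{Towers of probes}

We now repeat the construction, halving the number of probes each time.

\begin{proposition}\label{prop:tower}
  Let $a$ be a power of two and let $M=10d(2a-1)$. For all $n\ge0$,
  $$
  p(n+M)\ge r(n,5a)\,(a/4)^{kM}.
  $$
\end{proposition}

\begin{proof}
  For $a=1$ this follows from the first inequality of
  Lemma~\ref{lem:probe}. Let $a\ge2$. Since $(5a)!\ge a^{5a}$, the
  second inequality gives
  $$
  r(n+10da,\,5a/2)\ge r(n,5a)\,(a/2)^{10dak}.
  $$
  As $M-10da=10d(a-1)$, induction on $a$ gives
  $$
  p(n+M)\ge r(n+10da,\,5a/2)\,(a/8)^{10d(a-1)k}.
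  $$
  It remains to note that
  $(a/2)^{10dak}(a/8)^{10d(a-1)k}=2^{10dk}(a/4)^{kM}$.
\end{proof}

\begin{theorem}\label{thm:uniform}
  For $t\in\{1,2\}$ and $1\le d\le n$ we have
  $$
  \Bigl(\frac{n}{160\,d}\Bigr)^{tdn}\le p_{d,t}(n)\le
  \Bigl(\frac{17\,n}{d}\Bigr)^{tdn}.
  $$
\end{theorem}

\begin{proof}
  The upper bound is Proposition~\ref{prop:upper}. The lower bound is
  trivial if $n<20d$. Otherwise, let $a$ be a power of two with
  $n/(40d)<a\le n/(20d)$, so that $M=10d(2a-1)<n$. Any assignment of
  block numbers from $[1,a]$ to the minus marks, and (if $t=2$) from
  $[a+1,2a]$ to the plus marks, occurs in some ruled poset. Thus
  $r(n-M,5a)\ge a^{k(n-M)}$, and Proposition~\ref{prop:tower} gives
  $p(n)\ge(a/4)^{kn}$.
\end{proof}

We remark that the upper bound has content even when $d$ is linear in
$n$. There are at least $2^{\lfloor n^2/4\rfloor}$ posets on $[1,n]$, and
$1700^{1/50}<2^{1/4}$. So almost all posets have interval dimension
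greater than $n/100$. Counting representations gives only the order
$n/\log n$. Erd\H{o}s, Kierstead and Trotter~\cite{ekt} found the sharp
linear bound for dimension by another method.

\section{Reduced representations and tiles}\label{sec:tile}

In this section $d\ge2$. Fix an integer $s\ge16k$, put
$$
K=16ds^2(1000d)^{3dks^2},
$$
and let $n$ be a positive multiple of $Ks$. Cut the $tn$ positions of
each line into $K$ consecutive \emph{strips} of equal length, and cut the
strips into consecutive \emph{blocks} of length $s$. A \emph{loose
representation} is defined like a representation, except that $x^+$ may
precede $x^-$ when the two lie in the same strip.

The \emph{cell} of an element $x$ is the array $\gamma=(\gamma_i^\sigma)$,
where $\gamma_i^\sigma\in[1,K]$ is the strip containing $x^\sigma$ on line
$i$. So cells are the arrays of $k$ strip numbers with
$\gamma_i^-\le\gamma_i^+$. The \emph{letter} of the mark $x^\sigma$ is the
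pair $(\gamma,\sigma)$. If $t=1$, the two signs are identified throughout.

Consider a word of $s$ letters, thought of as a block on line $i$. Call
it \emph{exceptional} if
\begin{enumerate}
\item[(a)] $t=2$ and one of its cells has $\gamma_i^-=\gamma_i^+$; or
\item[(b)] two of its positions have cells $\gamma$ and $\delta$ with
  $\gamma_j^\sigma=\delta_j^\tau$ for some $j\ne i$ and some signs
  $\sigma$ and $\tau$.
\end{enumerate}
Otherwise call it \emph{ordinary}. Since $d\ge2$, the letters of an
ordinary word are distinct. Two letters $(\gamma,+)$ and $(\delta,-)$ form
a \emph{decisive pair} on line $i$ if $\gamma_j^+<\delta_j^-$ for all
$j\ne i$. Fix a total order on the letters. An ordinary word is
\emph{reduced} if it is lexicographically least among those of its
rearrangements that keep the order of every decisive pair. This is the
normal form of Anisimov and Knuth~\cite{ak} for partially commuting letters.

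\begin{example}
  Let $d=3$ and $t=1$, and suppose that a block on line $1$ contains the
  cells $(2,1,1)$, $(2,3,4)$ and $(2,5,2)$. The first forms a decisive
  pair with each of the others. The last two do not form one, because
  lines $2$ and $3$ already make their elements incomparable.
\end{example}

\begin{lemma}\label{lem:decisive}
  Let $w$ be a representation, and suppose that $x^+$ and $y^-$, with
  $x\ne y$, lie in the same ordinary block of $w_i$. If their letters form
  a decisive pair, then $x<y$ in $P(w)$ exactly when $x^+$ precedes $y^-$
  in $w_i$. If they do not, then $y^-$ lies in an earlier strip than $x^+$
  on some other line, and so $x\not<y$.
\end{lemma}

\begin{proof}
  In the first case $x^+$ precedes $y^-$ on all other lines. In the second
  case $\gamma_j^+\ge\delta_j^-$ for some $j\ne i$, where $\gamma$ and
  $\delta$ are the cells of $x$ and $y$. Equality is excluded by~(b).
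\end{proof}

Let $\G_n$ be the collection of loose representations on $[1,n]$ that have
at most $n/s^2$ exceptional blocks in total, and in which every ordinary
block is reduced. Membership of $\G_n$ depends only on the $d$ words of
letters.

\begin{proposition}\label{prop:sandwich}
  We have
  $$
  \tfrac12\,n!\,u(n)\le|\G_n|\le(2s)^{n/s}\,r(n,tn/s).
  $$
\end{proposition}

\begin{proof}
  Let $E$ be the number of representations with more than $n/s^2$
  exceptional blocks. Since $p(n)\le n!\,u(n)$, it is enough to establish
  three statements:
  \begin{enumerate}
  \item $E\le p(n)/2$;\label{s1}
  \item $n!\,u(n)\le|\G_n|+E$;\label{s2}
  \item $|\G_n|\le(2s)^{n/s}\,r(n,tn/s)$.\label{s3}
  \end{enumerate}\smallskip

  Proof of~\eqref{s1}: Choose the $d$ lines as independent, uniformly
  random orderings of the marks, ignoring condition~(ii). There are
  $(tn)!^d\le2^{kn}n!^k$ outcomes. Put $m=\lceil n/(3ds^2)\rceil\le n/4$.
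  When $t=2$, call an element \emph{short} on a line if its two marks lie
  in the same strip there. A short element makes at most two blocks
  satisfy~(a). So, if more than $n/s^2$ blocks are exceptional, then some
  line $i$ has at least $m$ short elements, or at least $m$ blocks that
  satisfy (b) but not~(a).

  Fix $m$ elements and reveal their marks on line $i$ one at a time. At
  least $n/2$ positions always remain, so each element is short with
  conditional probability at most $4/K$. The first event therefore has
  probability at most $2^n(4/K)^m$.

  For the second event, condition on the other lines. Say that two
  distinct elements \emph{clash} if they have marks in a common strip of
  one of those lines. An element clashes with at most $4dn/K$ others, and
  these have at most $8dn/K$ marks on line $i$. There are at most
  $2^ns^{2m}$ ways to choose $m$ blocks and two positions in each. Reveal
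  the marks in these positions one at a time. Each chosen pair clashes
  with conditional probability at most $16d/K$. A block that fails (a)
  cannot contain both marks of one element, so it satisfies (b) only
  through a clash. The second event therefore has probability at most
  $2^n(16ds^2/K)^m$.

  By the choice of $K$, both bounds are at most $2^n(1000d)^{-kn}$. Hence
  $$
  E\le 2d\cdot2^{n}(1000d)^{-kn}\cdot2^{kn}n!^k
  \le2d\,(250d)^{-kn}\,n!^k.
  $$
  Theorem~\ref{thm:uniform} gives $p(n)\ge(160d)^{-kn}n!^k$, and
  \eqref{s1} follows as $n\ge Ks$.\medskip

  Proof of~\eqref{s2}: Choose a representation $w$ for each of the $u(n)$
  isomorphism classes. Rearrange each ordinary block into its reduced
  form. No mark changes its strip or its block. Condition~(ii) is
  preserved, because an ordinary block does not contain both marks of an
  element. By Lemma~\ref{lem:decisive}, $P(w)$ is unchanged. Relabeling
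  the elements in all possible ways now gives $n!\,u(n)$ distinct
  representations whose ordinary blocks are reduced. Each belongs to
  $\G_n$ or is counted by $E$.\medskip

  Proof of~\eqref{s3}: Given a member of $\G_n$, exchange $x^-$ and $x^+$
  wherever they are in the wrong order. This preserves the cells and
  alters only exceptional blocks, so the result is a representation
  $w\in\G_n$. The exceptional blocks hold at most $n/s$ marks. Thus each
  $w$ arises in at most $2^{n/s}$ ways.

  Next map $w$ to the ruled poset $(P(w),B)$, where $B$ records the blocks.
  From $B$ we recover the marks in each block, the cells, and which blocks
  are exceptional. By Lemma~\ref{lem:decisive}, $P(w)$ then gives the order
  of every decisive pair in an ordinary block. Such a block is reduced and
  has distinct letters, so it is completely determined. The exceptional
  blocks can be ordered in at most $s!^{\,n/s^2}\le s^{n/s}$ ways.
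\end{proof}

\subsection{Tiles and their frequencies}

A \emph{tile} for line $i$ is an exceptional or reduced word of $s$
letters $(\gamma,\sigma)$, all having the same value of
$\gamma_i^\sigma$. This value is the \emph{strip} of the tile. A
\emph{weighting} consists of a probability vector $\pi$ on the cells and,
for each $i$, a probability vector $\beta_i$ on the tiles for line $i$,
such that
\begin{enumerate}
\item[(W1)] the expected number of occurrences of any letter
  $(\gamma,\sigma)$ in a tile drawn from $\beta_i$ is $s\pi_\gamma/t$;
\item[(W2)] the tiles of any one strip have total $\beta_i$-probability $1/K$;
\item[(W3)] the $\beta_i$-probabilities of being exceptional, summed over
  $i$, are at most $1/(ts)$.
\end{enumerate}
The frequencies of the cells and tiles in a member of $\G_n$ form a
weighting, and $\G_n$ is non-empty by Proposition~\ref{prop:sandwich}. So
the weightings form a non-empty polytope with rational vertices, which does
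not depend on $n$. Writing $H$ for entropy with natural logarithms, define
the \emph{value} of a weighting as
$$
\varphi=\frac ts\sum_{i=1}^d\bigl(H(\beta_i)-\log K\bigr)-(k-1)H(\pi),
$$
and let $\Phi_s$ be the largest value of any weighting.

\begin{lemma}\label{lem:types}
  Consider a weighting of value $\varphi$ for which $n\pi$ and all the
  vectors $(tn/s)\beta_i$ are integral. The number of members of $\G_n$
  with these frequencies is
  $$
  n!^k\exp\bigl(n\varphi+O(\log n)\bigr),
  $$
  where the implied constant depends only on $d$ and $s$.
\end{lemma}

\begin{proof}
  We use the standard estimate~\cite[Section 11.1]{ct} that the number of
  words of length $m$ with frequency vector $q$, over an alphabet of size
  $A$, lies between $(m+1)^{-A}e^{mH(q)}$ and $e^{mH(q)}$.

  First choose the words of letters. On line $i$ this means ordering the
  prescribed tiles within each strip. By (W2), that can be done in
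  $$
  \exp\Bigl(\frac{tn}{s}\bigl(H(\beta_i)-\log K\bigr)+O(\log n)\Bigr)
  $$
  ways. Put $n_\gamma=n\pi_\gamma$. There are $n!/\prod n_\gamma!$ ways to
  assign cells to the elements. By (W1), each letter $(\gamma,\sigma)$
  occurs $n_\gamma$ times on each line, so there are then
  $(\prod n_\gamma!)^k$ ways to put the marks in positions that carry their
  letters. By (W3), every outcome lies in $\G_n$. The product of the last
  two numbers is
  $$
  n!^k\Bigl(\frac{n!}{\prod n_\gamma!}\Bigr)^{-(k-1)}
  =n!^k\exp\bigl(-(k-1)nH(\pi)+O(\log n)\bigr),
  $$
  as required.
\end{proof}

\section{The number of posets of given dimension on $[1,n]$}\label{sec:number}

We can now combine the two constructions. Posets give reduced
representations, and these give ruled posets. A tower of probes then turns
the ruled posets back into posets, at a cost per element that vanishes as
$s$ grows.

\begin{theorem}\label{thm:limit}
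  Let $d\ge2$, $t\in\{1,2\}$ and $k=td$. There is a constant
  $c_{d,t}>0$ such that
  $$
  p_{d,t}(n)=n!^{k}\,(c_{d,t}+o(1))^n
  \quad\text{and}\quad
  u_{d,t}(n)=n!^{k-1}\,(c_{d,t}+o(1))^n.
  $$
  Moreover, for every integer $s\ge16k$,
  $$
  0\le\Phi_s-\log c_{d,t}\le\frac{9k^2\log(40s)}{s}.
  $$
\end{theorem}

\begin{proof}
  We have $p(n)\le n!\,u(n)$, and the error term tends to zero as $s$
  grows. It is therefore enough to show, for each $s\ge16k$, that
  \begin{align}
    \limsup_{n\to\infty}\frac1n\log\frac{u(n)}{n!^{k-1}}
    &\le\Phi_s;\label{eq:sup}\\
    \liminf_{N\to\infty}\frac1N\log\frac{p(N)}{N!^{k}}
    &\ge\Phi_s-\frac{9k^2\log(40s)}{s}.\label{eq:inf}
  \end{align}

  Proof of~\eqref{eq:sup}: Let $n$ be a multiple of $Ks$. The members of
  $\G_n$ have only polynomially many different weightings. So
  Proposition~\ref{prop:sandwich} and Lemma~\ref{lem:types} give
  $$
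  n!\,u(n)\le2|\G_n|\le n!^k\exp\bigl(n\Phi_s+O(\log n)\bigr).
  $$
  Since $u$ is non-decreasing, rounding $n$ up to a multiple of $Ks$
  extends this bound on $n!\,u(n)$ to all $n$.\medskip

  Proof of~\eqref{eq:inf}: Fix a rational weighting, with value $\varphi$.
  Let $n_0$ be a multiple of $Ks$ such that $n_0\pi$ and all
  $(tn_0/s)\beta_i$ are integral. If $n$ is a positive multiple of $n_0$,
  then Lemma~\ref{lem:types} and Proposition~\ref{prop:sandwich} give
  \begin{equation}\label{eq:ruled}
    r(n,tn/s)\ge n!^k\,(2s)^{-n/s}\exp\bigl(n\varphi+O(\log n)\bigr).
  \end{equation}
  Also $\varphi\le k\log2$, because $|\G_n|\le2^{kn}n!^k$.

  Let $N$ be large, and let $a$ be the least power of two with
  $5a\ge tN/s$. Then $a/4\ge N/(20s)$, and $M=10d(2a-1)$ satisfies
  $M<8kN/s\le N/2$. Let $n$ be the largest multiple of $n_0$ with
  $n+M\le N$. By Proposition~\ref{prop:tower} and monotonicity,
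  $$
  p(N)\ge r(n,tn/s)\Bigl(\frac{N}{20s}\Bigr)^{kM}.
  $$
  Since $N-n<M+n_0$, we have
  $$
  N!\le n!\,N^{M+n_0}
  \quad\text{and}\quad
  e^{n\varphi}\ge e^{N\varphi}\,2^{-k(M+n_0)}.
  $$
  Together with \eqref{eq:ruled}, these estimates yield
  $$
  \frac{p(N)}{N!^k}\ge
  (2s)^{-N/s}\,(40s)^{-kM}\exp\bigl(N\varphi+O(\log N)\bigr).
  $$
  The left side of \eqref{eq:inf} is thus at least
  $\varphi-9k^2\log(40s)/s$. Rational weightings are dense and the value
  is continuous, so $\varphi$ may be taken arbitrarily close to $\Phi_s$.
\end{proof}

Each $\Phi_s$ is the maximum of an explicit continuous function on an
explicit polytope. The constants $c_{d,t}$ can therefore be computed to
any accuracy, although the polytopes are far too large for this to be
practical. Their order of magnitude is given by
Theorem~\ref{thm:uniform} and Stirling's formula.

\begin{corollary}
  For $d\ge2$ we have
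  $$
  \frac1{60\,d}\le c_{d,t}^{\,1/(td)}\le\frac{47}{d}.
  $$
  The asymptotic formulas of Theorem~\ref{thm:limit} also hold for posets
  whose dimension, or interval dimension, is exactly $d$.
\end{corollary}

\begin{proof}
  The bounds follow from $n^n=n!\,e^{n+o(n)}$. For the second claim, the
  number of representations with $d-1$ lines is at most
  $2^{kn}n!^{k-t}$, and each isomorphism class accounts for at least $n!$
  of them. This is negligible in both formulas.
\end{proof}

The value $c_{2,1}=1$ does not persist in any higher dimension.

\begin{proposition}
  For $d\ge3$ we have $c_{d,1}\le(1/2+2^{1-d})^{1/2}<1$.
\end{proposition}

\begin{proof}
  Pair up positions $2j-1$ and $2j$ of $w_1$. If the elements of such a
  pair are not in the same order in all of $w_2,\dots,w_d$, then exchanging
  them in $w_1$ does not change $P(w)$. We may therefore require that they
  have the same order in $w_1$ as in $w_2$. For fixed $w_1$ and random
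  $w_2,\dots,w_d$, these $\lfloor n/2\rfloor$ requirements are independent,
  and each holds with probability $1/2+2^{1-d}$.
\end{proof}

\subsection{Graphs of bounded boxicity}

Let $t=2$. A representation $w$ assigns to each element an interval on
each line, and hence a box. Let $G(w)$ be the graph in which two distinct
elements are adjacent when their intervals meet on every line. These are
the graphs of \emph{boxicity} at most $d$. For $d=1$ they are the interval
graphs, whose number Bukh and Jeffs~\cite{bj} determined to within a
polynomial factor.

\begin{theorem}
  Theorems~\ref{thm:uniform} and~\ref{thm:limit}, with $t=2$, hold for
  graphs of boxicity at most $d$ in place of posets. Here $\Phi_s$ is
  defined using the decisive pairs described in the proof.
\end{theorem}

\begin{proof}
  Adding an isolated vertex shows that the labeled and unlabeled counts
  are non-decreasing. Apart from this, the definition of $P(w)$ was used
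  in just three places.

  In Section~\ref{sec:deg}, let $R_i$ consist of the ordered pairs whose
  intervals meet on lines $1,\dots,i$. Let $S_i$ consist of the pairs
  $(x,y)\in R_{i-1}$ such that $x^+$ precedes $y^-$ in $w_i$. By the proof
  of Lemma~\ref{lem:deg}, $S_i$ is determined by $R_{i-1}$ and its own
  degree vector. We obtain $R_i$ from $R_{i-1}$ by deleting the pairs in
  $S_i$ and their reversals. The sets $S_i$ are disjoint, so recording
  their degree vectors proves Proposition~\ref{prop:upper}.

  In Section~\ref{sec:probe}, give all free minus marks block numbers in
  $[1,a]$, and all free plus marks block numbers in $[4a+1,5a]$. On the
  lines other than line $i$, the interval of a probe in $U_i\cup V_i$ then
  covers the whole word \eqref{eq:anchor} of that line. So
  \eqref{eq:read} holds with $<$ replaced by ``is not adjacent to'', and
  Lemma~\ref{lem:probe} follows.

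  In Section~\ref{sec:tile}, call $(\gamma,+)$ and $(\delta,-)$ decisive on
  line $i$ if $\gamma_j^-<\delta_j^+$ and $\delta_j^-<\gamma_j^+$ for all
  $j\ne i$. Suppose that $x^+$ and $y^-$ lie in the same ordinary block of
  $w_i$. Since (a) fails, $x^-$ precedes $y^+$ in $w_i$. If the pair is
  decisive, then $x$ and $y$ are adjacent exactly when $y^-$ precedes $x^+$
  in $w_i$. If it is not, then since (b) fails, the strips of some other
  line show that their intervals are disjoint. This replaces
  Lemma~\ref{lem:decisive}.
\end{proof}

\end{document}
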